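\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Rev}{\mathrm{Rev}}
\newcommand{\one}{\mathbb{I}}

\begin{document}

\title{Generalized Second Price Auction with Broad Match:\\ The Exact Revenue Guarantee}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Under broad match, one bid enters the Generalized Second Price (GSP) auctions of many queries, and its weight in the ranking varies from query to query. We determine exactly how much revenue GSP with monopoly reserve prices guarantees in this setting. Let $\Gamma\approx3.146$ be the root of $\Gamma-\ln\Gamma=2$ that exceeds one. For independent regular values, every Bayes-Nash equilibrium in conservative bids earns at least $1/\Gamma$ of the revenue of Myerson's optimal auction. The distributions need not be identical, and quality factors and click probabilities may depend on the query arbitrarily. The constant is tight, even for identical distributions and a fixed set of slots. The upper bound is new even without broad match, where the best ratios previously known were $4.72$ for identical regular distributions and $3.46$ for identical monotone hazard rate distributions. It also gives a revenue bound for probabilistic broad match that is linear, rather than quadratic, in the homogeneity parameter.
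\end{abstract}

\section{Introduction}

Search engines sell ad slots through the Generalized Second Price (GSP) auction. Ads are ranked by bid times quality factor, and a clicked ad pays the smallest bid that would have kept its position. Advertisers cannot bid on queries one at a time, so the engine uses \emph{broad match}: a bid is entered for many related queries, and the quality factor records how relevant the ad is to each of them. An advertiser therefore bids without knowing the quality factors, or even the set of competitors, in any particular auction \cite{AN,JET}.

To protect its revenue, the engine sets reserve prices. The standard choice is the monopoly (Myerson) price of each advertiser. Since GSP is not truthful, the resulting revenue depends on the equilibrium, and the existing guarantees are limited in two ways.
\begin{itemize}
\item Without broad match, GSP with a reserve price approximates the optimal revenue within a factor of $6$ \cite{LPT}. This was improved to $4.72$ for regular distributions and to $3.46$ for monotone hazard rate (MHR) distributions \cite{CKKK}. These results assume identically distributed values, and none is known to be tight.
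\item With broad match, Chen et al.\ \cite{Chen} bound the revenue of their probabilistic mechanism \textsf{PBM-GSP} against the optimal welfare. The bound needs identical MHR distributions. It degrades with the square of a homogeneity parameter $c$ and with a bound $\eta$ on the derivative of the virtual value.
\end{itemize}

This leaves open what fraction of the optimal revenue GSP actually guarantees. We answer the question exactly for broad match with query-dependent quality factors.

The known method for such bounds \cite{HHT} applies to pay-your-bid auctions, where a bid that keeps an advertiser out of a slot is itself collected as revenue. In GSP, an advertiser can block others with a high bid and pay very little. Our proof therefore charges blocking bids to the winners' \emph{virtual values}, which regularity forces to be large on average. This accounting falls short by about one slot. We recover that slot from two sources. First, an advertiser who raises his bid pays the next bid below his, not his own. Second, when there are few slots, independence prevents the optimal auction from always finding enough advertisers of high virtual value.

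\paragraph{Our Results} Throughout, $\Gamma=3.146193\ldots$ is the root of $\Gamma-\ln\Gamma=2$ that exceeds one.
\begin{itemize}
\item (Section 4) For independent regular values and any distribution of queries, every conservative Bayes-Nash equilibrium of GSP with monopoly reserves earns at least $1/\Gamma$ of the optimal revenue.
\item (Section 5) No larger fraction is guaranteed, even when values are identically distributed and every query has the same slots.
\item (Section 6) The guarantee survives when advertisers bid on many keywords and queries are matched to keywords at random. For \textsf{PBM-GSP} with MHR values it gives revenue at least $1/(e\Gamma c)$ of the optimal welfare, with no dependence on $\eta$. A limit on the number of keywords can be accommodated at the cost of the expressiveness factor $\beta$.
\end{itemize}

\section{Preliminaries}
This section describes the market and the benchmark.

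\subsection{Broad-Match Auctions}
There are $n$ advertisers and $n$ slots. A query $q$ is drawn from a known distribution $P$, independently of the advertisers' values. It determines slot click probabilities $\alpha^q_1\ge\dots\ge\alpha^q_n\ge\alpha^q_{n+1}=0$ and quality factors $\gamma^q_1,\dots,\gamma^q_n\ge0$. These are bounded and otherwise arbitrary. Advertiser $i$ receives $\alpha_k^q\gamma_i^q$ clicks in slot $k$, and $\gamma^q_i=0$ means that he is not matched to $q$. Until Section 6, each advertiser submits one bid, which is used for all queries.

Advertiser $i$ has a private type $t_i$. Types are independent and uniform on $(0,1]$. His value per click $v_i=v_i(t_i)$ is non-increasing in $t_i$ and has a finite positive mean. We assume that values are \emph{regular}: the revenue curve $R_i(t)=t\,v_i(t)$, with $R_i(0)=0$, is continuous and concave on $[0,1]$. The \emph{virtual value} $\phi_i=R_i'(t_i)$ is non-increasing in $t_i$ and is at most $v_i$. We write $x^+=\max\{x,0\}$.

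Let $\bar t_i$ be any maximizer of $R_i$, and let $R_i^*=R_i(\bar t_i)$. The \emph{monopoly reserve} is $r_i=v_i(\bar t_i)$. The types with $v_i\ge r_i$ are exactly those in $(0,\bar t_i]$. They have $\phi_i\ge0$, and all other types have $\phi_i\le 0$.

\subsection{Solution Concepts}
A strategy maps a type to a possibly random bid, or to abstention. Utility is the value of the clicks received minus the payment. A profile is a \emph{Bayes-Nash equilibrium} if almost every type maximizes its expected utility, where the expectation is over the query and the other bids.

We use two facts due to Myerson \cite{Mye}. First, suppose that in an equilibrium values below $r_i$ get no clicks and the value $r_i$ gets zero utility. Then the expected payment of $i$ equals the expectation of $\phi_i$ times his number of clicks. Second, the largest expected revenue of any Bayesian incentive compatible and individually rational mechanism, even one that observes the query, is
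\[
\OPT=\E\Big[\sum_k\alpha_k^q\cdot\big(k\text{-th largest of }\gamma^q_1\phi_1^+,\dots,\gamma^q_n\phi_n^+\big)\Big].
\]

\section{GSP with Monopoly Reserves}
The \emph{participants} for query $q$ are the advertisers with $b_i\ge r_i$ and $\gamma_i^q>0$. They receive slots in decreasing order of their scores $\gamma_i^qb_i$. Ties are broken by a priority order that may depend on $q$; this includes random tie-breaking. Participant $i$ pays, per click, the larger of $r_i$ and the next score in the ranking divided by $\gamma_i^q$. We write $\Rev$ for the expected revenue.

Following \cite{JET,Chen}, we consider \emph{conservative} strategies: an advertiser abstains if $v_i<r_i$ and otherwise bids in $[r_i,v_i]$. Every other action is weakly dominated by one of these. The only convention involved is that an advertiser with $v_i=r_i$, who is indifferent, takes part. Deviations are unrestricted.

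\begin{lemma}[Monotone bids]\label{lem:mono}
For every conservative equilibrium there is a conservative equilibrium with the same revenue in which each bid is a non-increasing function of the type.
\end{lemma}
\begin{proof}
Record abstention as the bid $0$. Replace each strategy by the non-increasing function of $t_i$ that has the same distribution of bids. The joint distribution of bids is unchanged, and so is the revenue. The new strategy is conservative, because the old bid was at most $v_i$ and was at least $r_i$ with probability $\bar t_i$.

Let $x_i(b)$ be the expected number of clicks from bid $b$. It is non-decreasing in $b$. By the rearrangement inequality, $\E[v_ix_i(b_i)]$ does not decrease, while the expected payment stays the same. The old strategy maximized ex ante utility, so the new one does too. It is therefore optimal for almost every type.
\end{proof}

\paragraph{Layers} Fix a query $q$ and an integer $k$. Discard the advertisers with $\gamma_i^q=0$. For the others, multiply $v_i,b_i,r_i,\phi_i$ and $R_i$ by $\gamma_i^q$; this preserves all our assumptions. \emph{Layer $(q,k)$} is the auction in which the $k$ highest participants win one click each, and each winner pays the larger of his reserve and the next bid.

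Utilities, virtual surplus and $\OPT$ are all obtained from their counterparts in the layers in the same way: multiply by $\alpha^q_k-\alpha^q_{k+1}$, sum over $k$, and average over $q$.

\section{Revenue Analysis}
In this section we prove the revenue guarantee.

\begin{theorem}\label{thm:upper}
If values are independent and regular, then every conservative Bayes-Nash equilibrium of GSP with monopoly reserves satisfies $\Rev\ge\OPT/\Gamma$.
\end{theorem}

Put $\mu=\Gamma/(\Gamma-1)=1.465941\ldots$, so that $1-1/\mu=1/\Gamma$. Within a layer $(q,k)$ we use the following notation.
\begin{itemize}
\item $B_j$ is the $j$-th highest bid of a participant, and $\phi_{(j)}$ is that participant's virtual value. Both are $0$ if there are fewer than $j$ participants.
\item $\Phi_j=\E[\phi_{(1)}+\dots+\phi_{(j)}]$.
\item $\OPT_k$ is the expected sum of the $k$ largest $\phi_i^+$.
\item $u_i(y)$ is the utility of $i$ in the layer if he bids $y$ and the other bids stay fixed.
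\end{itemize}
For a participant with $b_i<v_i/\mu$, define the \emph{deviation gain}
\begin{equation}\label{eq:g}
g_i=\frac{\phi_i}{v_i}\int_{b_i}^{v_i/\mu}\frac{\mu}{v_i-y}\,\big(u_i(y)-u_i(b_i)\big)\,dy .
\end{equation}
For every other advertiser, set $g_i=0$. The theorem will follow from an inequality that does not assume equilibrium.

\begin{proposition}\label{prop:layer}
In every layer, if the strategies are conservative and monotone, then
\[
\OPT_k\le\Gamma\,\Phi_k+\sum_i\E[g_i].
\]
\end{proposition}

The proof has three steps. First, we bound the deviation gains from below, which leaves a weighted virtual surplus $W$ to spare (Lemma \ref{lem:dev}). Second, we show that $W$ controls the bid $B_k$ that blocks the losers (Lemmas \ref{lem:surplus} and \ref{lem:tail}). Third, we compare the result with $\OPT_k$ (Lemmas \ref{lem:count} and \ref{lem:const}).

The constants we use are listed in Table \ref{tab:const}. The weights $w_k$ are non-increasing, and $1\le K_k\le A_k/w_k$. We also set
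\[
\varepsilon_k=1-\frac1{\lambda_k\zeta_k}\in[0,1),\qquad
\chi_k(y)=\min\{1,\lambda_k(\zeta_k-y)^+\},\qquad
W=\sum_{j\le k}w_j\,\E[\phi_{(j)}].
\]
An expression $x\,\chi_k(B/x)$ is read as $0$ when $x=0$.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|c|c|c|c|}\hline
$k$&1&2&3&4&5&6&$\ge7$\\\hline
$w_k$&2.146&1.773&1.651&1.605&1.577&1.558&$\mu$\\
$A_k=\sum_{j\le k}w_j$&2.146&3.919&5.570&7.175&8.752&10.310&$10.310+(k-6)\mu$\\
$K_k$&1&2.21&3.37&4.47&5.54&6.61&$A_k/\mu$\\
$\lambda_k$&2.322&1.832&1.710&1.649&1.612&1.588&$\mu$\\
$\zeta_k$&0.640&0.660&0.667&0.670&0.672&0.673&$1/\mu$\\\hline
\end{tabular}
\caption{Constants of the proof. The decimals are exact values.}\label{tab:const}
\end{table}

\subsection{Deviation Gains}

\begin{lemma}\label{lem:dev}
Let $i$ be a participant.
\begin{enumerate}
\item[(a)] If $i$ has rank $j\le k$, then $\Gamma\phi_i+g_i\ge(1+w_j)\phi_i$.
\item[(b)] If $i$ has rank greater than $k$, then $g_i\ge\phi_i\,\chi_k(B_k/\phi_i)$.
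\end{enumerate}
\end{lemma}
\begin{proof}
For $\theta\in[0,1/\mu]$, define
\[
I_j(\theta)=\min_{\theta=y_0\le y_1\le\dots\le y_j=1/\mu}\ \sum_{l=0}^{j-1}\int_{y_l}^{y_{l+1}}\frac{\mu\,(y-y_l)}{1-y}\,dy .
\]
This measures what a deviating advertiser saves by paying the next bid instead of his own, when there are only $j$ prices he can face. Appendix \ref{app:dev} verifies that
\begin{equation}\label{eq:cert}
\mu+I_j(0)\ge w_j\qquad\text{and}\qquad 1-\mu\theta+I_k(\theta)\ge\chi_k(\theta).
\end{equation}
Rescale so that $v_i=1$. Ties occur for finitely many $y$ and do not affect \eqref{eq:g}.

(a) For $y\ge0$, let $f(y)$ be the largest bid below $y$ among the $j-1$ bids ranked above $i$, or $0$ if there is none. If $i$ raises his bid to $y$, he still wins and his price rises by at most $f(y)$. The function $f$ has at most $j$ steps, and on each step it equals the left endpoint. Hence
\[
g_i\ge-\phi_i\int_0^{1/\mu}\frac{\mu f(y)}{1-y}\,dy
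\ge\phi_i\Big(I_j(0)-\int_0^{1/\mu}\frac{\mu y}{1-y}\,dy\Big).
\]
The last integral is $\mu\ln\Gamma-1=\mu(\Gamma-2)-1=\Gamma-\mu-1$. So $\Gamma\phi_i+g_i\ge(1+\mu+I_j(0))\phi_i$, and \eqref{eq:cert} gives the claim.

(b) Let $\theta=B_k\ge b_i\ge r_i$. If $\theta\ge1/\mu$, then $g_i=0=\chi_k(\theta)$. Otherwise, a bid $y<\theta$ loses. A bid $y>\theta$ wins at the price $p(y)$, the largest of $B_1,\dots,B_k$ that lies below $y$. On $(\theta,1/\mu)$ the function $p$ has at most $k$ steps, and on each step it equals the left endpoint. Therefore
\[
g_i=\phi_i\int_\theta^{1/\mu}\Big(\mu+\frac{\mu\,(y-p(y))}{1-y}\Big)dy\ge\phi_i\big(1-\mu\theta+I_k(\theta)\big)\ge\phi_i\,\chi_k(\theta).
\]
In the original scale, $g_i\ge\phi_i\,\chi_k(B_k/v_i)$. The claim follows because $\phi_i\le v_i$ and $\chi_k$ is non-increasing.
\end{proof}

\subsection{Blocking Bids}
From here to the end of the proof of Proposition \ref{prop:layer}, we drop the subscript $k$ from $A,K,\lambda,\zeta,\varepsilon$ and $\chi$. Let $m(z)=\E[\min\{B_k,z\}]$.

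\begin{lemma}\label{lem:surplus}
The following hold.
\begin{enumerate}
\item[(a)] For every $z>0$, $\ (A-w_k)\,m(z)+w_k\,z\Pr[B_k\ge z]\le W$.
\item[(b)] At most $k-1$ advertisers have $R_i^*>W/A$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix the bids of everyone but $i$. Let $D$ be an initial interval of participating types of $i$, of length $t$, on which $v_i\ge y$. Then
\begin{equation}\label{eq:posted}
\E\big[\phi_i\,\one[t_i\in D]\big]=R_i(t)\ge y\,t .
\end{equation}
By monotonicity, the types that rank among the top $j$ form such an interval. Their values are at least $r_i$ and at least the $j$-th highest competing bid, which is $B_{j+1}$ when $i$ is among the top $j$. Summing \eqref{eq:posted} over $i$ gives
\begin{equation}\label{eq:vcg}
\Phi_j\ge\E\Big[\sum_{i\text{ of rank}\le j}\max\{r_i,B_{j+1}\}\Big].
\end{equation}
We combine such bounds through the identities
\begin{equation}\label{eq:abel}
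W=w_k\Phi_k+\sum_{j<k}(w_j-w_{j+1})\Phi_j,\qquad A=w_kk+\sum_{j<k}(w_j-w_{j+1})j .
\end{equation}

(a) For $j<k$, inequality \eqref{eq:vcg} gives $\Phi_j\ge j\,\E[B_k]\ge j\,m(z)$.

For $\Phi_k$, let $D$ consist of the types of $i$ that have rank at most $k-1$, together with those that have rank at most $k$ and bid at least $z$. This is an initial interval. Its types bid at least $y=\min\{\theta,z\}$, where $\theta$ is the $(k-1)$-th highest competing bid ($\theta=\infty$ if $k=1$). If $i$ has rank at most $k-1$, then $y=\min\{B_k,z\}$. If $i$ has rank $k$ and $B_k\ge z$, then $y=z$. Participants have $\phi_i\ge0$, so summing \eqref{eq:posted} gives
\[
\Phi_k\ge(k-1)\,m(z)+z\Pr[B_k\ge z].
\]
Substituting these bounds into \eqref{eq:abel} proves (a).

(b) Let $H$ be any set of $j$ advertisers. A participating member of $H$ outside the top $j$ has reserve at most $B_{j+1}$. Such members can be matched to distinct top-$j$ participants outside $H$. So the sum in \eqref{eq:vcg} is at least $\sum_{i\in H}r_i\,\one[i\text{ participates}]$, and hence $\Phi_j\ge\sum_{i\in H}R_i^*$. If $k$ advertisers had $R_i^*>W/A$, we would get $\Phi_j>jW/A$ for all $j\le k$. This contradicts \eqref{eq:abel}.
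\end{proof}

For $\rho\ge0$, define
\[
h(\rho)=\lambda\zeta\,\big(\min\{1,(\rho/\zeta)^K\}-\varepsilon\big)^+ .
\]
This function takes values in $[0,1]$ and equals $1$ for $\rho\ge\zeta$.

\begin{lemma}\label{lem:tail}
For every $a>W/A$ and every $x>0$,
\[
x\,\E[\chi(B_k/x)]\ge\int_0^x\big(1-h(a/\tau)\big)\,d\tau .
\]
\end{lemma}
\begin{proof}
Lowering $K$ only increases $h$, so we may assume $K=A/w_k$. We have
\[
x\big(1-\chi(B_k/x)\big)=\lambda\big(\min\{B_k,\zeta x\}-\min\{B_k,\varepsilon\zeta x\}\big).
\]
With $z=\zeta x$, the claim is therefore equivalent to
\begin{equation}\label{eq:tail}
m(z)-m(\varepsilon z)\le\int_0^z\big(\min\{1,(a/y)^K\}-\varepsilon\big)^+dy .
\end{equation}
The function $m$ is concave, $m(0)=0$, and $m'(y)=\Pr[B_k\ge y]\le1$ almost everywhere. This proves \eqref{eq:tail} for $z\le a$.

Let $z>a$. Put $\omega=\max\{a/z,\varepsilon^{1/K}\}\in(0,1)$ and $Y=\int_\omega^1u^{K-2}du$. Lemma \ref{lem:surplus}(a) gives $(K-1)m(y)+y\,m'(y)\le Ka$, that is, $(y^{K-1}m(y))'\le Ka\,y^{K-2}$. Integrating from $\omega z$ to $z$,
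\[
m(z)\le\omega^{K-1}m(\omega z)+KaY .
\]
Since $\omega\ge\varepsilon$, concavity gives $m(\varepsilon z)\ge(\varepsilon/\omega)\,m(\omega z)$. Using also $m(\omega z)\le\omega z$ and $\omega^K\ge\varepsilon$, we obtain
\[
m(z)-m(\varepsilon z)\le(\omega^K-\varepsilon)z+KaY=(\omega^K-\varepsilon)\frac a\omega+KaY=a+aY-\frac{\varepsilon a}{\omega}.
\]
The first equality holds because either $z=a/\omega$ or $\omega^K=\varepsilon$. The second uses $\omega^{K-1}=1-(K-1)Y$. The integrand in \eqref{eq:tail} vanishes on $(a/\omega,z]$, and its integral over $[0,a/\omega]$ is exactly $a+aY-\varepsilon a/\omega$.
\end{proof}

\subsection{Comparison with the Optimal Auction}
Define
\[
J(\delta,\rho)=\rho\delta+\rho(\delta-\rho)^++(\delta-2\rho+\rho^2)^+ .
\]

\begin{lemma}\label{lem:count}
Let $S$ be a sum of independent indicators, and let $\delta\in[0,1]$. Then
\[
\E[\min\{S,k\}-(1-\delta)S]\le k\delta .
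\]
If all but at most $k-1$ of the indicators have probability at most $\rho\in(0,1)$, then the same expectation is also at most $(k-1)\delta+J(\delta,\rho)$.
\end{lemma}
\begin{proof}
The first bound holds pointwise. For the second, start with $k=1$. The expectation is affine in each probability, so it is largest when every probability is $0$ or $\rho$. If $M$ of them equal $\rho$, it is
\[
1-(1-\rho)^M-(1-\delta)M\rho=\rho\sum_{l=0}^{M-1}\big((1-\rho)^l-1+\delta\big).
\]
The terms $l=0$ and $l=1$ contribute at most $\rho\delta+\rho(\delta-\rho)^+$. For $l\ge2$, the summand is at most $(1-\rho)^{l-2}\big((1-\rho)^2-1+\delta\big)^+$. These terms contribute at most $(\delta-2\rho+\rho^2)^+$ in total.

For $k\ge2$, reveal the indicators one by one, the exceptional ones first, and stop at the $(k-1)$-th success. If there is no such success, the quantity inside the expectation is $\delta S\le(k-1)\delta$. Otherwise it is $(k-1)\delta+\min\{S',1\}-(1-\delta)S'$, where $S'$ is the sum of the unrevealed indicators. None of these is exceptional, so the case $k=1$ applies to $S'$.
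\end{proof}

\begin{lemma}\label{lem:const}
Let
\[
T=\int_0^\infty h(\rho)\,\frac{d\rho}{\rho^2},\qquad U=\frac1\zeta+\int_0^\zeta J(h(\rho),\rho)\,\frac{d\rho}{\rho^2}.
\]
Then $(k-1)T+U\le A$ for $k\le3$, and $kT\le A$ for $k\ge4$.
\end{lemma}
The proof is an elementary computation, given in Appendix \ref{app:const}.

\begin{proof}[Proof of Proposition \ref{prop:layer}]
Fix $a>W/A$. Let $\theta_i$ be the $k$-th highest bid competing with $i$. If $i$ participates and loses, then $\theta_i=B_k$. If $i$ wins, we use $\chi\le1$. If $i$ abstains, then $\phi_i^+=0$. Lemma \ref{lem:dev} thus gives
\[
\Gamma\Phi_k+\sum_i\E[g_i]\ge W+\sum_i\E\big[\phi_i^+\chi(\theta_i/\phi_i^+)\big].
\]
The bid $\theta_i$ is independent of $t_i$, and $\theta_i\le B_k$. So we may condition on $\phi_i^+=x$ and apply Lemma \ref{lem:tail}. Writing $S_\tau=|\{i:\phi_i>\tau\}|$, we obtain
\[
\Gamma\Phi_k+\sum_i\E[g_i]\ge W+\int_0^\infty\big(1-h(a/\tau)\big)\,\E[S_\tau]\,d\tau .
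\]
Since $\OPT_k=\int_0^\infty\E[\min\{S_\tau,k\}]\,d\tau$, it follows that
\begin{equation}\label{eq:final}
\OPT_k-\Gamma\Phi_k-\sum_i\E[g_i]\le-W+\int_0^\infty\E\Big[\min\{S_\tau,k\}-\big(1-h(a/\tau)\big)S_\tau\Big]d\tau .
\end{equation}

If $\Pr[\phi_i>\tau]=t$, then $R_i^*\ge R_i(t)\ge\tau t$. By Lemma \ref{lem:surplus}(b), all but at most $k-1$ advertisers therefore have $\Pr[\phi_i>\tau]\le a/\tau$. We apply Lemma \ref{lem:count} with $\rho=a/\tau$ and $\delta=h(\rho)$, and note that $|d\tau|=a\,d\rho/\rho^2$.

Using the first bound of that lemma everywhere shows that the integral in \eqref{eq:final} is at most $akT$. Using the first bound for $\rho\ge\zeta$ and the second for $\rho<\zeta$ shows that it is at most $a((k-1)T+U)$. By Lemma \ref{lem:const}, the integral is at most $aA$. Letting $a$ decrease to $W/A$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
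By Lemma \ref{lem:mono}, we may assume that bids are monotone. Apply Proposition \ref{prop:layer} to each layer $(q,k)$, multiply by $\alpha_k^q-\alpha_{k+1}^q$, sum over $k$, and average over $q$. The terms $\OPT_k$ add up to $\OPT$. The terms $\Phi_k$ add up to $\Rev$ by Myerson's identity, which applies because every click costs at least $r_i$.

Neither the ratio $\phi_i/v_i$ nor the measure $\mu\,dy/(v_i-y)$ on $(b_i,v_i/\mu)$ is affected by the scaling with $\gamma_i^q$. So for a fixed type of $i$, the terms $g_i$ add up to \eqref{eq:g} with $u_i$ replaced by his expected utility in the whole auction. In equilibrium, this is at most zero. Hence $\OPT\le\Gamma\cdot\Rev$.
\end{proof}

\section{Tightness}
In this section we show that $\Gamma$ cannot be improved.

\begin{theorem}\label{thm:lower}
For every $\Gamma'<\Gamma$ there is an instance with a conservative pure Bayes-Nash equilibrium in which $\OPT>\Gamma'\cdot\Rev$. The values are i.i.d.\ and regular with a unique monopoly price, and the slots are the same for all queries.
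\end{theorem}

In the construction, everyone bids the reserve. Each advertiser wins the queries to which he is highly relevant and loses the rest. A higher bid would win some of the rest, but it would also raise his price on the queries he already wins.

\begin{proof}
\emph{The instance.} Fix a large integer $N$ and let $r=1/(N-1)$. Every advertiser has the revenue curve
\[
R(t)=\min\{t,\ r(1-r+rt)\}.
\]
This curve is concave and strictly increasing, so the monopoly price is $v(1)=r$. With probability $1/N=r/(1+r)$, the value and the virtual value both equal $1$.

Let $L$ be the least integer with $r(1+r)^L\ge1$, and take $k\ge L/r$. There are $n=k+Nk$ advertisers. The first $k$ slots have click probability $1$, and the others have $0$.

Let $\sigma$ have density $\sigma/(1-\sigma)^2$ on $(0,1/\mu]$. The total mass is $\Gamma-1-\ln\Gamma=1$, and
\begin{equation}\label{eq:sigma}
\E[1/\sigma]=\Gamma-1,\qquad \E\big[\one[\sigma<z]/\sigma\big]\le\frac z{1-z}\quad(0\le z<1).
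\end{equation}
A query consists of $\sigma$ and an independent, uniformly random assignment of the advertisers to the following roles:
\begin{itemize}
\item $k-L$ \emph{ordinary winners}, of quality $1$;
\item $L$ \emph{ladder winners}, of qualities $(1+r),(1+r)^2,\dots,(1+r)^L$;
\item $Nk$ \emph{challengers}, of quality $\gamma=r/(\sigma+4r)<1$.
\end{itemize}
Every type of every advertiser bids $r$. The $k$ winners take the slots and pay $r$ per click.

\emph{Equilibrium.} Abstaining gives zero utility. A higher bid yields at least as many clicks, so it is most attractive at value $1$. Bids above $1$ are no better than $1$. It thus suffices to consider value $1$ and a bid $y\in(r,1]$. Each role has probability $1/n$, so we add up the change in utility over the roles.

Consecutive scores $r(1+r)^l$, $0\le l\le L$, differ by a factor $1+r$. Hence an ordinary winner who bids $y$ pays at least $y/(1+r)\ge y-r$ per click. The same holds for a challenger whose score exceeds $r$. Ladder winners cannot gain, and the ordinary winners lose at least
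\[
(k-L)(y-2r)^+\ge k(1-r)(y-2r)^+\ge k(y-3r)^+ .
\]
Up to a null event, a challenger wins only if $\sigma<y-4r$. Using $Nr=1+r$ and \eqref{eq:sigma}, the challengers gain at most
\[
Nk\,\E\big[\gamma\,\one[\sigma<y-4r]\big](1-y+r)\le k(1+r)\frac{(y-4r)^+}{1-y+4r}(1-y+r)\le k(y-3r)^+ .
\]
So the deviation is not profitable.

\emph{Revenue.} Keep $N$ fixed and let $k\to\infty$. Then $\Rev=rk+O(1)$. Let $Z_1$ and $Z_2$ be the numbers of ordinary winners and of challengers who have value $1$. By the law of large numbers, $Z_1/k\to1/N$ and $Z_2/k\to1$ in probability. Serving these advertisers, ordinary winners first, gives
\[
\OPT\ge\E\big[Z_1+\gamma\min\{Z_2,k-Z_1\}\big]=k\,\frac{r+\E[\gamma]}{1+r}-o(k).
\]
Hence
\[
\liminf_{k\to\infty}\frac{\OPT}{\Rev}\ge\frac{1+\E[1/(\sigma+4r)]}{1+r}.
\]
As $N\to\infty$, the right side tends to $1+\E[1/\sigma]=\Gamma$.
\end{proof}

\section{Multiple Keywords and Probabilistic Broad Match}
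We now let each advertiser bid separately on the keywords of a finite set. A \emph{matching rule} draws one keyword $s_i$ for each advertiser, from an arbitrary joint distribution that depends only on the query. The auction then uses the bids $b_i^{s_i}$. Exact match is one such rule. \textsf{PBM-GSP} \cite{Chen} is another: it draws one common keyword from a distribution $\pi_q$.

Advertiser $i$ has a value $v_i^s$ for a click obtained through keyword $s$. Each $v_i^s$ is regular, with virtual value $\phi_i^s$ and its own monopoly reserve. Value vectors are independent across advertisers, but may be correlated across keywords. Strategies are conservative on each keyword. Let $\OPT^{\rm kw}$ be the expression for $\OPT$ with $\phi_i$ replaced by $\phi_i^{s_i}$. When each advertiser has the same value on all keywords, $\OPT^{\rm kw}$ is the optimal revenue.

\begin{corollary}\label{cor:kw}
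If there is no limit on the number of keywords an advertiser bids on, then for every matching rule, every conservative Bayes-Nash equilibrium has $\Rev\ge\OPT^{\rm kw}/\Gamma$.
\end{corollary}
\begin{proof}
Include the drawn keywords in the query. Treat each pair $(i,s)$ as an advertiser whose quality factor is $0$ when $s_i\ne s$. Let this pair bid according to the conditional distribution of $b_i^s$ given $v_i^s$. Utilities are additive over keywords, so each pair is playing a best response. Two pairs of the same advertiser never meet in an auction, so making them independent changes no payoff. Theorem \ref{thm:upper} now applies.
\end{proof}

In the model of \cite{Chen} there are no quality factors. Advertiser $i$ has a value $v_i^q$ for each query, and $v_i^s$ is its average over the traffic sent to $s$. The system is \emph{$c$-expected-homogeneous} if $v_i^{q}\le c\,\E[v_i^{q'}]$ almost surely whenever $q$ and $q'$ match a common keyword. Each advertiser may bid on at most $\kappa$ keywords. The system is \emph{$\beta$-KL-expressive}, for $\beta\le1$, if $\kappa$ is at least a $\beta$ fraction of the number of keywords that any advertiser values positively. Let $SW^*$ be the expected optimal welfare, with slots assigned query by query.

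When $\beta<1$, monopoly reserves alone can give arbitrarily poor revenue \cite[Section 5]{Chen}. We therefore add one step. The engine draws and announces, for each advertiser, a uniformly random set of $\kappa$ of his positive keywords, or all of them if there are at most $\kappa$. It accepts his bids only on those keywords. When $\beta=1$, this step changes nothing.

\begin{corollary}\label{cor:pbm}
Suppose that advertisers are independent and that each $v_i^s$ is either identically zero or has an MHR distribution. If the system is $c$-expected-homogeneous and $\beta$-KL-expressive, then \textsf{PBM-GSP} with monopoly reserves and the step above has expected revenue at least $\frac{\beta}{e\Gamma c}\,SW^*$ in conservative Bayes-Nash equilibrium, whichever equilibrium follows each draw.
\end{corollary}
\begin{proof}
Each positive pair $(i,s)$ is kept with probability at least $\beta$, independently of the values. Leaving the kept pairs in their optimal slots preserves a $\beta$ fraction of $\OPT^{\rm kw}$ in expectation. By Corollary \ref{cor:kw}, the revenue is at least $\beta\,\OPT^{\rm kw}/\Gamma$.

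Let $SW^{\rm kw}$ be the expected welfare of ranking by the values $v_i^s$. For independent MHR values in a downward-closed environment, the optimal revenue is at least $1/e$ of the expected optimal welfare \cite{DRY}. Applying this to each layer gives $\OPT^{\rm kw}\ge SW^{\rm kw}/e$.

The last step is from \cite[Section 4.1]{Chen}. Homogeneity gives $v_i^q\le c\,\E[v_i^s]$ whenever $q$ matches $s$. Ranking by $\E[v_i^s]$ yields no more expected welfare than ranking by $v_i^s$. Hence $SW^*\le c\,SW^{\rm kw}$.
\end{proof}

\section{Related Works}
Earlier work falls into three groups.

The first concerns GSP. Edelman et al.\ \cite{EOS} and Varian \cite{Var} analyzed its full-information equilibria. Uncertain quality factors were studied by Athey and Nekipelov \cite{AN}, and Caragiannis et al.\ \cite{JET} bounded the welfare loss in that model. Recent work treats welfare under budgets \cite{KST}. The closest revenue results are those of Lucier, Paes Leme and Tardos \cite{LPT} and of Caragiannis et al.\ \cite{CKKK}. In their setting the monopoly reserves form a single common reserve, so Theorem \ref{thm:upper} improves their ratios directly.

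The second concerns the revenue of simple auctions. Hartline and Roughgarden \cite{HR} showed that VCG with monopoly reserves is a $2$-approximation for regular values in matroid environments, and that this is tight for a single item. Inequality \eqref{eq:vcg} is in the spirit of their argument. Hartline, Hoy and Taggart \cite{HHT} proved a ratio of $2e/(e-1)\approx3.16$ for pay-your-bid auctions, including position auctions. We take from them the idea of weighting a best-response inequality by $\phi_i/v_i$. Their revenue covering condition fails for GSP in the worst case, and \cite{HNS} estimates it from data instead. The deviation density proportional to $1/(v_i-y)$ comes from \cite{JET,ST}. The number $\Gamma$ has also appeared as a welfare bound for uniform-price auctions \cite{KMST}.

The third concerns broad match. Dhangwatnotai \cite{Dha} introduced homogeneity and studied the welfare of the rule that uses an advertiser's largest bid over all matched keywords. Chen et al.\ \cite{Chen} proposed probabilistic matching and proved the revenue bound that Corollary \ref{cor:pbm} improves.

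\section{Conclusion}
We have shown that GSP with monopoly reserves guarantees exactly a $1/\Gamma\approx31.8\%$ share of the optimal revenue under broad match with regular values. Table \ref{tab:sum} summarizes the results.

\begin{table}[h]
\centering\small
\begin{tabular}{|l|l|c|c|}\hline
Setting&Benchmark&Earlier ratio&This paper\\\hline
Broad match, independent regular&optimal revenue&--&exactly $\Gamma\approx3.146$\\
One query, i.i.d.\ regular&optimal revenue&$4.72$&at most $\Gamma$\\
One query, i.i.d.\ MHR&optimal revenue&$3.46$&at most $\Gamma$\\
\textsf{PBM-GSP}, MHR&optimal welfare&$2\eta(ce)^2(1+\beta)/\beta$&at most $e\Gamma c/\beta$\\\hline
\end{tabular}
\caption{Summary of the revenue analysis. For $\beta<1$, the last entry uses the keyword sampling step of Section 6.}\label{tab:sum}
\end{table}

Three questions remain. First, our lower bound needs quality factors that vary with the query. For a single query and non-identical values, we know only that the worst ratio lies between $2$ \cite{HR} and $\Gamma$. Second, reserves other than the monopoly prices may guarantee more. Third, Corollary \ref{cor:kw} does not cover matching rules that depend on the bids, such as the largest-bid rule of \cite{Dha}.

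\begin{thebibliography}{99}\small
\bibitem{AN} S. Athey and D. Nekipelov. A structural model of sponsored search advertising auctions. Ad Auctions Workshop, 2010.
\bibitem{CKKK} I. Caragiannis, C. Kaklamanis, P. Kanellopoulos and M. Kyropoulou. Revenue guarantees in the generalized second price auction. \emph{ACM Trans. Internet Technology} 14(2--3), 2014.
\bibitem{JET} I. Caragiannis, C. Kaklamanis, P. Kanellopoulos, M. Kyropoulou, B. Lucier, R. Paes Leme and \'E. Tardos. Bounding the inefficiency of outcomes in generalized second price auctions. \emph{J. Economic Theory} 156, 2015.
\bibitem{Chen} W. Chen, D. He, T.-Y. Liu, T. Qin, Y. Tao and L. Wang. Generalized second price auction with probabilistic broad match. arXiv:1404.3828, 2014.
\bibitem{KMST} B. de Keijzer, E. Markakis, G. Sch\"afer and O. Telelis. Inefficiency of standard multi-unit auctions. ESA 2013.
\bibitem{Dha} P. Dhangwatnotai. Multi-keyword sponsored search. EC 2011.
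\bibitem{DRY} P. Dhangwatnotai, T. Roughgarden and Q. Yan. Revenue maximization with a single sample. EC 2010.
\bibitem{EOS} B. Edelman, M. Ostrovsky and M. Schwarz. Internet advertising and the generalized second-price auction. \emph{American Economic Review} 97(1), 2007.
\bibitem{HHT} J. Hartline, D. Hoy and S. Taggart. Price of anarchy for auction revenue. EC 2014; arXiv:1404.5943.
\bibitem{HR} J. Hartline and T. Roughgarden. Simple versus optimal mechanisms. EC 2009.
\bibitem{HNS} D. Hoy, D. Nekipelov and V. Syrgkanis. Efficiency guarantees from data. arXiv:1505.00437.
\bibitem{KST} T. Kroll, G. Sch\"afer and A. Tsikiridis. Tight liquid welfare guarantees for auctions with budgets. arXiv:2609.39532, 2026.
\bibitem{LPT} B. Lucier, R. Paes Leme and \'E. Tardos. On revenue in the generalized second price auction. WWW 2012.
\bibitem{Mye} R. Myerson. Optimal auction design. \emph{Mathematics of Operations Research} 6(1), 1981.
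\bibitem{ST} V. Syrgkanis and \'E. Tardos. Composable and efficient mechanisms. STOC 2013.
\bibitem{Var} H. Varian. Position auctions. \emph{International J. Industrial Organization} 25(6), 2007.
\end{thebibliography}

\appendix
\section{Appendix: Verification of the Constants}

\subsection{Proof of the Inequalities (\ref{eq:cert})}\label{app:dev}
For $y_l\le y<1$,
\[
\frac{y-y_l}{1-y}\ge\frac{2\big(\sqrt{1-y_l}-\sqrt{1-y}\big)}{\sqrt{1-y}} .
\]
The integral of the right side over $[y_l,y_{l+1}]$ is $2(\sqrt{1-y_l}-\sqrt{1-y_{l+1}})^2$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:I}
I_j(\theta)\ge\frac{2\mu}j\big(\sqrt{1-\theta}-\Gamma^{-1/2}\big)^2 .
\end{equation}

\emph{First inequality.} For $j=1$, we have $\mu+I_1(0)=\Gamma-1>2.146$.

For $j=2$, we have $I_2(0)=I_1(0)-\max_y\mu y\ln(\Gamma(1-y))$. The tangent at $y=0.4$ gives $\ln(\Gamma(1-y))\le1.3021-y/0.6$. So the maximum is at most $0.15\,\mu\,(1.3021)^2<0.373$, and $\mu+I_2(0)>1.773$.

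For $j\ge3$, inequality \eqref{eq:I} gives $\mu+I_j(0)\ge\mu+0.5579/j\ge w_j$.

\emph{Second inequality.} The left side is non-negative. It therefore suffices to bound it below by a line $\lambda(\zeta-\theta)$ with $\lambda\ge\lambda_k$ and $\zeta\ge\zeta_k$. For $k\ge7$, the line $1-\mu\theta$ works.

For $k=1$, the left side is the convex function $\mu(1-\theta)\ln(\Gamma(1-\theta))$. Its tangent at $\theta=0.43$ has $\lambda=2.3221\ldots$ and $\zeta=0.6401\ldots$.

For $2\le k\le6$, apply $(u-u')^2\ge u^2/4-u'^2/3$ to \eqref{eq:I}. This gives a line with
\[
\lambda=\mu\Big(1+\frac1{2k}\Big),\qquad\zeta=\frac{2k/\mu+1-4/(3\Gamma)}{2k+1}.
\]
Truncated to four decimals, the values are as follows.
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}\hline
$k$&2&3&4&5&6\\\hline
$\lambda$&1.8324&1.7102&1.6491&1.6125&1.5881\\
$\zeta$&0.6609&0.6670&0.6703&0.6725&0.6740\\\hline
\end{tabular}
\end{center}
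Each is at least the corresponding entry of Table \ref{tab:const}. \qed

\subsection{Proof of Lemma \ref{lem:const}}\label{app:const}
For $k=1$, $T$ is finite because $\varepsilon>0$, and its coefficient is zero. For $k\ge2$, direct integration gives
\[
T=\frac{\lambda K}{K-1}\big(1-\varepsilon^{1-1/K}\big).
\]

For $k\ge7$, we have $\varepsilon=0$, $\lambda=\mu$ and $K=A/\mu$. Then $kT\le A$ is equivalent to $A\ge(k+1)\mu$. This holds because $10.310>7\mu$.

For $k\le3$, we bound the three terms of $J$ separately. The first contributes
\[
U_1=\int_0^\zeta h(\rho)\,\frac{d\rho}\rho=\frac{1-(\lambda\zeta-1)\ln(1/\varepsilon)}K .
\]
The functions $h(\rho)-\rho$ and $h(\rho)-2\rho+\rho^2$ are convex on $[0,\zeta]$ and vanish at $0$. At $\zeta$ they equal $1-\zeta$ and $(1-\zeta)^2$. Suppose that the first is non-positive at $\rho_1$ and the second is non-positive at $\rho_2$. Then each is non-positive to the left of that point and lies below a chord to its right. So the second and third terms of $J$ contribute at most
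\[
U_2=(1-\zeta)\Big(1-\frac{\rho_1\ln(\zeta/\rho_1)}{\zeta-\rho_1}\Big),\qquad
U_3=\frac{(1-\zeta)^2(\zeta-\rho_2)}{2\rho_2^2}.
\]
Thus $U\le1/\zeta+U_1+U_2+U_3$. In the tables below, all computed entries are rounded up.
\begin{center}
\begin{tabular}{|c|cc|cc|cccc|c|}\hline
$k$&$\rho_1$&$h(\rho_1)$&$\rho_2$&$h(\rho_2)$&$1/\zeta$&$U_1$&$U_2$&$U_3$&bound on $U$\\\hline
1&0.36&0.350&0.55&0.792&1.563&0.457&0.094&0.020&2.134\\
2&0.52&0.505&0.62&0.844&1.516&0.287&0.039&0.007&1.849\\
3&0.52&0.353&0.62&0.752&1.500&0.210&0.040&0.007&1.757\\\hline
\end{tabular}
\end{center}
The conditions on $\rho_1$ and $\rho_2$ hold, since $2\rho_2-\rho_2^2$ is $0.7975$ for $k=1$ and $0.8556$ for $k=2,3$. Finally, we compare the totals with $A$.
\begin{center}
\begin{tabular}{|l|c|c|c|c|c|c|}\hline
$k$&1&2&3&4&5&6\\\hline
$T$&--&2.066&1.874&1.783&1.727&1.689\\
$(k-1)T+U$&2.134&3.915&5.505&--&--&--\\
$kT$&--&--&--&7.132&8.635&10.134\\\hline
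$A$&2.146&3.919&5.570&7.175&8.752&10.310\\\hline
\end{tabular}
\end{center}
In every column the total is less than $A$. \qed

\end{document}
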